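\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\qfix}{q_{\mathrm{fix}}}
\newcommand{\lmin}{\lambda_{\min}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Covariance Lower Bounds for the Adaptive Metropolis]
{Short Proofs of the Covariance Lower Bounds for the Adaptive Metropolis Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

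\begin{abstract}
The Adaptive Metropolis (AM) algorithm tunes a random-walk proposal with a
running covariance estimate $S_n$, to which one customarily adds
$\epsilon I$. Vihola showed that $S_n$ stays away from zero without this
term in two situations: in dimension one when the log-target is uniformly
continuous, and in any dimension when the proposal has a fixed component.
This article gives short proofs of both results, under the same or weaker
assumptions. The first rests on the inequality
\[
  z^2+2\cos z\ge 2,
\]
which makes a vanishing perturbation of $\log S_n$ increase at every late
step at which $S_n$ is small. The second compares $S_n$ with a weighted
average of the squared jumps of the chain. The only limit theorem needed is
the convergence of $L^2$-bounded martingales. The accompanying growth
results and strong laws of large numbers are recovered as well.
\end{abstract}

\maketitle

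\section{Introduction}
\label{sec:intro}

Adaptive Markov chain Monte Carlo methods learn their proposal distribution
during the simulation; see \cite{andrieu-thoms} for a survey. The prototype
is the Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen
\cite{hst}. From a state $X_n\in\R^d$ and a positive definite matrix $S_n$,
it proceeds as follows.
\begin{enumerate}[(S1)]
\item Propose $Y_{n+1}=X_n+\theta S_n^{1/2}W_{n+1}$, where $\theta>0$ is
  fixed and $W_{n+1}$ is fresh symmetric noise.
\item Move to $X_{n+1}=Y_{n+1}$ with probability
  $\min\{1,\pi(Y_{n+1})/\pi(X_n)\}$, where $\pi$ is the target density, and
  stay at $X_n$ otherwise.
\item Use $X_{n+1}$ to update the covariance estimate to $S_{n+1}$.
\end{enumerate}
Small proposals produce small moves, and these might make the next proposals
smaller still. Most of the theory excludes such a collapse by construction:
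one adds $\epsilon I$ to the estimate
\cite{hst,saksman-vihola,fmp,chotard}, confines it to a compact set
\cite{roberts-rosenthal}, or uses re-projections \cite{andrieu-moulines}.
Roberts and Rosenthal \cite{rr-examples} instead modify the proposal step:
\begin{enumerate}
\item[(S1')] Draw the increment from a fixed density $\qfix$ with
  probability $\beta$, and follow (S1) with probability $1-\beta$.
\end{enumerate}
Ergodicity of this variant is studied in \cite{brr}.

Vihola \cite{vihola} asked whether $S_n$ can collapse when no lower bound is
imposed on it. His main result is a negative answer for (S1) in dimension
one and for (S1') in every dimension. These statements are Theorems
\ref{thm:main} and \ref{thm:fixed} below. To our knowledge, the proofs in
\cite{vihola} are the only ones available.\footnote{Results of \cite{vihola}
are quoted with the numbering of the arXiv version of November 2009.}
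For (S1), they use the Kolmogorov--Rogozin inequality, an occupation time
estimate over long blocks, an approximation by a random walk and a multi-step
coupling. For (S1'), they use a splitting construction, an anti-concentration
estimate on spherical caps, a stopping time argument on each cap and a
covering of the sphere. The proofs given here need none of these devices.

Section \ref{sec:algorithm} fixes the notation, and Section \ref{sec:am}
treats (S1). The normalised innovation $Z_n$ is taken from \cite{vihola}, as
is the plan of controlling excursions below a level by a convergent
martingale. The new ingredient is a one-step inequality involving $\cos Z_n$.
Correcting a Lyapunov function by a term of the order of the step size is a
standard technique in stochastic approximation \cite{kushner-yin}, and it has
been applied to the AM algorithm, with other functions, in \cite{atv}.
Characteristic functions also underlie Esseen's proof \cite{esseen} of the
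Kolmogorov--Rogozin inequality; here a single frequency is enough.

Section \ref{sec:fixed} treats (S1'). As in \cite{vihola}, two consecutive
innovations are used together. We bound them from below, as matrices, by the
jump between them, which handles all directions at once.

The complete proofs of the two lower bounds are Section \ref{sec:path} and
the proof of Theorem \ref{thm:fixed}. The rest of the article recovers the
companion results of \cite{vihola} and is not needed for them. We make no
claim about (S1) with $d\ge2$ and a non-constant target.

\section{The Algorithm and Notation}
\label{sec:algorithm}

Let $\tilde q$ and $\qfix$ be symmetric probability densities on $\R^d$, and
let $W,W_2,W_3,\ldots$ be independent with density $\tilde q$. For a positive
definite matrix $s$, let $\tilde q_s$ be the density of $\theta s^{1/2}W$,
and put
\[
  q_s:=(1-\beta)\tilde q_s+\beta\qfix,\qquad \beta\in[0,1).
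\]
Write $P_s$ for the Metropolis kernel with target $\pi$ and increment density
$q_s$, and
\[
  r(x,s):=1-\int\min\Big\{1,\frac{\pi(y)}{\pi(x)}\Big\}q_s(y-x)\,\ud y
\]
for its rejection probability. The AM process starts from non-random $X_1$,
$M_1$ and positive definite $S_1$. For $n\ge2$ it is given by
\begin{equation}
\begin{aligned}
  X_n&\sim P_{S_{n-1}}(X_{n-1},\,\cdot\,), &\qquad D_n&:=X_n-M_{n-1},\\
  M_n&:=M_{n-1}+\eta_nD_n, & S_n&:=(1-\eta_n)S_{n-1}+\eta_nD_nD_n^T,
\end{aligned}
\label{eq:am}
\end{equation}
with non-random weights $\eta_n\in(0,1)$, as in \cite{andrieu-robert,vihola}.
Its natural filtration is $(\F_n)$. Every $S_n$ is positive definite, and
since $X_n-M_n=(1-\eta_n)D_n$, the innovations $D_n$ satisfy
\begin{equation}
  D_{n+1}=(1-\eta_n)D_n+(X_{n+1}-X_n).
  \label{eq:innovation}
\end{equation}
We write $A\preceq B$ when $B-A$ is positive semidefinite, $\lmin$ for the
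smallest eigenvalue, and $\|\cdot\|$ for the Euclidean and operator norms.
The conditions on the weights are those of \cite{vihola}.

\begin{assumption}
\label{a:sum}
$\sum_n\eta_n=\infty$ and $\sum_n\eta_n^2<\infty$.
\end{assumption}

\begin{assumption}
\label{a:ratio}
$\eta_{n+1}/\eta_n\to1$.
\end{assumption}

Under Assumption \ref{a:sum}, the martingale convergence theorem gives:
\begin{enumerate}
\item[(M)] If $(d_n)$ are martingale differences with
  $\sup_n\E d_n^2<\infty$, then $\sum_n\eta_nd_n$ converges almost surely.
\end{enumerate}

\section{The AM Algorithm Without Constraints}
\label{sec:am}

\subsection{Statement of the Results}
\label{sec:overview}

In this section $\beta=0$ and $\tilde q$ is spherically symmetric, as in
\cite{vihola}. The latter is no restriction when $d=1$, and Remark
\ref{rem:spherical} removes it in general. The first theorem consists of
Theorems 21 and 20 of \cite{vihola}.

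\begin{theorem}
\label{thm:main}
Suppose Assumptions \ref{a:sum} and \ref{a:ratio} hold.
\begin{enumerate}[(i)]
\item If $d=1$ and $\log\pi$ is uniformly continuous, then there is a
  constant $b>0$ such that $\liminf_nS_n\ge b$ almost surely.
\item If $\pi$ is a positive constant on $\R^d$, then $u^TS_nu\to\infty$
  almost surely for every unit vector $u$.
\end{enumerate}
\end{theorem}

For the constant target, the growth of the expectation can be identified
\cite[Theorems 1 and 12]{vihola}.

\begin{theorem}
\label{thm:growth}
Suppose $\pi$ is a positive constant, $\E WW^T=I$, $\eta_n\to0$ and
$\eta_{n+1}^{-1/2}-\eta_n^{-1/2}\to0$. Let $b_n:=\E[u^TS_nu]$ for a unit
vector $u$. Then for every $\lambda>1$, all large $n$ and all $k\ge1$,
\[
  \frac{\theta}{\lambda}\sum_{j=n+1}^{n+k}\sqrt{\eta_j}
  \le\log\frac{b_{n+k}}{b_n}
  \le\lambda\theta\sum_{j=n+1}^{n+k}\sqrt{\eta_j}.
\]
\end{theorem}

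In \cite{vihola}, the differences $\eta_{n+1}^{-1/2}-\eta_n^{-1/2}$ are
assumed eventually non-negative and decreasing, with $\sum_n\eta_n=\infty$.
They then tend to zero, as a positive limit would give $\eta_n=O(n^{-2})$.

Theorem \ref{thm:main} also leads to a strong law
\cite[Theorem 23]{vihola}, which is proved in Appendix \ref{sec:slln}.

\begin{theorem}
\label{thm:laplace}
Suppose Assumptions \ref{a:sum} and \ref{a:ratio} hold, $\pi$ is a Laplace
density on $\R$, and $\tilde q(z)$ is positive and non-increasing in $|z|$.
If $\pi^\gamma f$ is bounded for some $\gamma\in(0,1/2)$, then
$n^{-1}\sum_{k=1}^nf(X_k)\to\int f\pi$ almost surely.
\end{theorem}

\subsection{Path-wise Lower Bound}
\label{sec:path}

Fix a unit vector $u$ and put
\[
  v_n:=u^TS_nu,\qquad Z_n:=\frac{u^TD_n}{\sqrt{v_{n-1}}},\qquad
  \varphi:=\E\cos(\theta u^TW),\qquad K:=\frac{2}{1-\varphi}.
\]
Here $\varphi<1$ because $W$ has a density, and $\varphi$ does not depend on
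$u$. By \eqref{eq:am},
\begin{equation}
  v_n/v_{n-1}=1+\eta_n(Z_n^2-1).
  \label{eq:v}
\end{equation}
If the proposal $Y_{n+1}$ is accepted, then by \eqref{eq:innovation} and
\eqref{eq:v},
\[
  Z_{n+1}=R_n+\theta e_n^TW_{n+1},\qquad
  R_n:=\frac{(1-\eta_n)Z_n}{\sqrt{1+\eta_n(Z_n^2-1)}},
\]
where $e_n:=S_n^{1/2}u/\sqrt{v_n}$ is an $\F_n$-measurable unit vector. By
symmetry, $\E[\cos(R_n+\theta e_n^TW_{n+1})\mid\F_n]=\varphi\cos R_n$.
A rejection changes the cosine by at most $2$, so
\begin{equation}
  \E[\cos Z_{n+1}\mid\F_n]\le\varphi\cos R_n+2r(X_n,S_n).
  \label{eq:cos}
\end{equation}

The idea is now as follows. While rejections are rare, the factor
$\varphi<1$ keeps $\cos Z_n$ from being appreciably positive on average.
Since $z^2\ge2-2\cos z$, the average of $Z_n^2$ then exceeds one, and $v_n$
grows. The next lemma is the one-step form of this observation.

\begin{lemma}
\label{lem:step}
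Suppose $\eta_n\to0$, and let
$G_n:=K\big(\E[\cos Z_{n+1}\mid\F_n]-\cos Z_n\big)$. For all $n$ beyond a
non-random index,
\[
  \log\frac{v_n}{v_{n-1}}\ge\eta_n\Big(\frac12+G_n\Big)
  \qquad\text{whenever}\quad r(X_n,S_n)\le\frac1{8K}.
\]
\end{lemma}

\begin{proof}
Let $N:=2K+2$. The $o(1)$ terms below have bounds depending only on $K$ and
$\eta_n$. From \eqref{eq:v} and $\log(1+x)=x+O(x^2)$,
\[
  \eta_n^{-1}\log(v_n/v_{n-1})\ge\min\{Z_n^2,N\}-1-o(1).
\]
If $Z_n^2\ge N$, then $G_n\le2K=N-2$. If $Z_n^2<N$, then $R_n=Z_n+o(1)$, and
\eqref{eq:cos} with $K(1-\varphi)=2$ gives
\[
  G_n\le-2\cos Z_n+\tfrac14+o(1)\le Z_n^2-\tfrac74+o(1).
\]
In both cases $\eta_n^{-1}\log(v_n/v_{n-1})\ge G_n+\frac34-o(1)$.
\end{proof}

\begin{proposition}
\label{prop:bound}
Suppose Assumptions \ref{a:sum} and \ref{a:ratio} hold, and $b>0$ is such
that $r(x,s)\le1/(8K)$ whenever $u^Tsu<b$. Then $\liminf_nv_n\ge b$ almost
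surely.
\end{proposition}

\begin{proof}
Let $d_n:=\cos Z_{n+1}-\E[\cos Z_{n+1}\mid\F_n]$. By (M),
\[
  \varepsilon_n:=-K\Big(\eta_{n+1}\cos Z_{n+1}+\sum_{k>n}\eta_kd_k\Big)
\]
is well defined and tends to zero almost surely. Its increments are
\[
  \varepsilon_n-\varepsilon_{n-1}
  =-\eta_nG_n+K(\eta_n-\eta_{n+1})\cos Z_{n+1}.
\]
By Lemma \ref{lem:step} and Assumption \ref{a:ratio}, the sequence
$y_n:=\log v_n+\varepsilon_n$ therefore satisfies, for all large $n$,
\begin{equation}
  y_n\ge y_{n-1}+\eta_n/4\qquad\text{whenever } v_n<b.
  \label{eq:up}
\end{equation}
If $v_n<b$ held for all large $n$, then \eqref{eq:up} would give
$y_n\to\infty$, although $y_n<\log b+\varepsilon_n$. Hence
$j(n):=\max\{j\le n:v_j\ge b\}$ tends to infinity. For large $n$, applying
\eqref{eq:up} at the times $j(n)+1,\ldots,n$ gives
\[
  \log v_n+\varepsilon_n=y_n\ge y_{j(n)}\ge\log b+\varepsilon_{j(n)},
\]
and the claim follows.
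\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (i), let $\omega$ be the modulus of continuity of $\log\pi$. By dominated
convergence,
\[
  \sup_xr(x,s)\le\E\min\big\{1,\omega(\theta\sqrt s\,|W|)\big\}\to0
  \qquad\text{as }s\to0,
\]
so Proposition \ref{prop:bound} applies for some $b>0$. For (ii), we have
$r\equiv0$, so it applies for every $b>0$.
\end{proof}

\begin{remark}
\label{rem:spherical}
Theorem \ref{thm:main}(ii) holds for every symmetric density $\tilde q$.
Let $\chi_e(t):=\E[1-\cos(t\theta e^TW)]$ and
$c:=\min_{\|e\|=1}\chi_e(1)>0$. For a large integer $m$ and all unit vectors
$e$, we have $c/m^2\le\chi_e(1/m)\le c$. The lower bound follows from
$|\sin mx|\le m|\sin x|$, and the upper one from dominated convergence.
Repeat the proof with $\cos(\,\cdot\,/m)$ and $K:=2m^2/c$. The number
$K(1-\varphi)=2$ is replaced by $A:=K\chi_{e_n}(1/m)\in[2,2m^2]$, and the
required inequality $-A\cos(z/m)\le z^2-2$ still holds.
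\end{remark}

\subsection{Constant Target: Growth of the Expectation}
\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $a_n:=\E[(u^TD_n)^2]$. From \eqref{eq:am} and \eqref{eq:innovation} one
gets the recursions of \cite{vihola},
\[
  a_{n+1}=(1-\eta_n)^2a_n+\theta^2b_n,\qquad
  b_n=(1-\eta_n)b_{n-1}+\eta_na_n.
\]
Put $h_n:=\sqrt{\eta_n}$ and $g_n:=h_na_n/b_{n-1}>0$. Then
$b_n/b_{n-1}=1-h_n^2+h_ng_n$, so it suffices to show that $g_n\to\theta$.
We have $g_{n+1}=F_n(g_n)$, where
\[
  F_n(x):=\frac{h_{n+1}}{h_n}
  \bigg(\frac{(1-h_n^2)^2x}{1-h_n^2+h_nx}+\theta^2h_n\bigg).
\]
The function $F_n$ is increasing and $F_n(x)/x$ is decreasing. The condition
on the weights gives $h_{n+1}/h_n=1+o(h_n)$ and $\sum_nh_n=\infty$. Hence,
for each fixed $t>0$,
\[
  F_n(t)/t=1+h_n\big(\theta^2/t-t+o(1)\big).
\]
If $t>\theta$, there is thus a $c>0$ such that
$g_{n+1}\le\max\{t,(1-ch_n)g_n\}$ for large $n$, and so $g_n\le t$
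eventually. If $t<\theta$, then likewise
$g_{n+1}\ge\min\{t,(1+ch_n)g_n\}$, and so $g_n\ge t$ eventually.
\end{proof}

\section{Proposals With a Fixed Component}
\label{sec:fixed}

The fixed component enters only through the following condition
\cite[Assumption 24]{vihola}.

\begin{assumption}
\label{a:mobility}
There are an absolutely continuous probability measure $\nu$ with compact
support, constants $\delta>0$ and $c<\infty$, and a measurable map $\xi$ such
that, for all $x$, all positive definite $s$ and all Borel sets $A$,
\[
  \|\xi(x,s)-x\|\le c\qquad\text{and}\qquad
  P_s(x,A)\ge\delta\,\nu\big(A-\xi(x,s)\big).
\]
\end{assumption}

The next result is \cite[Theorem 26]{vihola}, with Assumption \ref{a:ratio}
relaxed to a bound on the ratios.

\begin{theorem}
\label{thm:fixed}
Suppose Assumptions \ref{a:sum} and \ref{a:mobility} hold and
$\sup_n\eta_{n+1}/\eta_n<\infty$. Then there is a constant $b>0$ such that
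$\liminf_n\lmin(S_n)\ge b$ almost surely.
\end{theorem}

\begin{proof}
Let $\Pi_n:=\prod_{k=2}^n(1-\eta_k)^{-1}$, which increases to infinity, and
let $w_k:=\eta_k\Pi_k=\Pi_k-\Pi_{k-1}$. Solving the recursion \eqref{eq:am}
gives
\begin{equation}
  \Pi_nS_n=S_1+\sum_{k=2}^nw_kD_kD_k^T.
  \label{eq:solve}
\end{equation}
Let $\Delta_k:=X_k-X_{k-1}$ and
$H_k:=\Delta_k\Delta_k^T\ind{\{\|\Delta_k\|\le R\}}$, where $R$ is $c$ plus
the largest norm of a point in the support of $\nu$. By
\eqref{eq:innovation}, $H_k\preceq2D_kD_k^T+2D_{k-1}D_{k-1}^T$ for $k\ge3$.
The ratios $w_k/w_{k-1}=\eta_k/((1-\eta_k)\eta_{k-1})$ are bounded by a
constant $L$, so \eqref{eq:solve} yields
\begin{equation}
  2(1+L)S_n\succeq\frac1{\Pi_n}\sum_{k=3}^nw_kH_k.
  \label{eq:compare}
\end{equation}

The covariance matrix $\Sigma$ of $\nu$ is positive definite, since $\nu$
gives no mass to hyperplanes. Given $\F_{k-1}$, the law of $\Delta_k$
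dominates $\delta$ times a translate of $\nu$ supported in
$\{\|z\|\le R\}$. A second moment is at least the variance, so
$\E[H_k\mid\F_{k-1}]\succeq\delta\Sigma$. Consequently,
\begin{equation}
  \frac1{\Pi_n}\sum_{k=3}^nw_kH_k\succeq
  \Big(1-\frac{\Pi_2}{\Pi_n}\Big)\delta\Sigma
  +\frac1{\Pi_n}\sum_{k=3}^n\Pi_k\,\eta_k\big(H_k-\E[H_k\mid\F_{k-1}]\big).
  \label{eq:average}
\end{equation}
The $H_k$ are bounded. By (M) and Kronecker's lemma, applied to each entry,
the last term tends to zero almost surely. The claim follows with
$b=\delta\lmin(\Sigma)/(2(1+L))$.
\end{proof}

Assumption \ref{a:mobility} can be checked by the cone argument of Jarner and
Hansen \cite{jarner-hansen}, as in \cite[Corollary 28]{vihola}.\footnote{There
\eqref{eq:contours} is printed with $\liminf$. The result of
\cite{jarner-hansen} used in its proof requires the $\limsup$, which is also
the form in \cite[Theorem 31]{vihola}.} Write $\hat x:=x/\|x\|$.

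\begin{corollary}
\label{cor:contours}
Suppose $\beta\in(0,1)$ and $\qfix$ is bounded away from zero near the
origin. Suppose $\pi$ is bounded, bounded away from zero on compact sets and
differentiable outside a compact set, with
\begin{equation}
  \limsup_{\|x\|\to\infty}\ \hat x\cdot
  \frac{\nabla\pi(x)}{\|\nabla\pi(x)\|}<0.
  \label{eq:contours}
\end{equation}
Then Assumption \ref{a:mobility} holds. In particular, for weights as in
Theorem \ref{thm:fixed}, $\liminf_n\lmin(S_n)>0$ almost surely.
\end{corollary}

\begin{proof}
Choose $a\in(0,1)$ such that $\hat z\cdot\nabla\pi(z)\le-a\|\nabla\pi(z)\|$
for large $\|z\|$, and $\ell>0$ such that $\qfix$ is bounded away from zero
on the ball $B(0,2\ell)$. Let $\nu$ be uniform on $B(0,a\ell/4)$.

For large $\|x\|$, put $\xi(x):=x-\ell\hat x$ and $B_x:=B(\xi(x),a\ell/4)$.
If $y\in B_x$ and $z$ lies between $x$ and $y$, then
$\|\hat z-\hat x\|\le a/4$. Thus $y-x$ is within $a\ell/2$ of $-\ell\hat z$,
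and $(y-x)\cdot\nabla\pi(z)\ge(a\ell/2)\|\nabla\pi(z)\|$. By the mean value
theorem,
\begin{equation}
  \log\frac{\pi(y)}{\pi(x)}\ge\frac{a\ell}2
  \inf_{\|z-x\|\le2\ell}\|\nabla\log\pi(z)\|\ge0,\qquad y\in B_x,
  \label{eq:uphill}
\end{equation}
so every proposal in $B_x$ is accepted. The remaining $x$ form a bounded set.
For them put $\xi(x):=x$; the ratio $\pi(y)/\pi(x)$ is then bounded away from
zero for $\|y-x\|\le a\ell/4$. Since $q_s\ge\beta\qfix$, Assumption
\ref{a:mobility} follows.
\end{proof}

We close with the strong law \cite[Theorem 31]{vihola}, under a slightly
weaker tail condition. Its proof is in Appendix \ref{sec:slln}.

\begin{theorem}
\label{thm:slln}
Let $\pi$ be a positive differentiable probability density satisfying
\eqref{eq:contours} and $\hat x\cdot\nabla\log\pi(x)\to-\infty$ as
$\|x\|\to\infty$. Suppose $\tilde q$ is standard Gaussian, $\beta\in(0,1)$,
$\qfix$ is bounded away from zero near the origin, and Assumption
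\ref{a:sum} holds. If $\pi^\gamma f$ is bounded for some $\gamma\in(0,1/2)$,
then $n^{-1}\sum_{k=1}^nf(X_k)\to\int f\pi$ almost surely.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{andrieu-moulines}
C.~Andrieu and \'E.~Moulines.
On the ergodicity properties of some adaptive MCMC algorithms.
\emph{Ann. Appl. Probab.}, 16(3):1462--1505, 2006.

\bibitem{andrieu-robert}
C.~Andrieu and C.~P. Robert.
Controlled MCMC for optimal sampling.
Technical Report Ceremade 0125, Universit\'e Paris Dauphine, 2001.

\bibitem{atv}
C.~Andrieu, V.~B. Tadi\'c, and M.~Vihola.
On the stability of some controlled Markov chains and its applications to
stochastic approximation with Markovian dynamic.
\emph{Ann. Appl. Probab.}, 25(1):1--45, 2015.

\bibitem{andrieu-thoms}
C.~Andrieu and J.~Thoms.
A tutorial on adaptive MCMC.
\emph{Statist. Comput.}, 18(4):343--373, 2008.

\bibitem{brr}
Y.~Bai, G.~O. Roberts, and J.~S. Rosenthal.
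On the containment condition for adaptive Markov chain Monte Carlo
algorithms. \emph{Adv. Appl. Stat.}, 21(1):1--54, 2011.

\bibitem{chotard}
A.~Chotard.
Ergodicity of an adaptive MCMC sampler under a probability bound.
Preprint, arXiv:2602.06568, 2026.

\bibitem{esseen}
C.~G. Esseen.
On the Kolmogorov--Rogozin inequality for the concentration function.
\emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 5(3):210--216, 1966.

\bibitem{fmp}
G.~Fort, E.~Moulines, and P.~Priouret.
Convergence of adaptive and interacting Markov chain Monte Carlo algorithms.
\emph{Ann. Statist.}, 39(6):3262--3289, 2011.

\bibitem{hst}
H.~Haario, E.~Saksman, and J.~Tamminen.
An adaptive Metropolis algorithm.
\emph{Bernoulli}, 7(2):223--242, 2001.

\bibitem{hall-heyde}
P.~Hall and C.~C. Heyde.
\emph{Martingale Limit Theory and Its Application}.
Academic Press, New York, 1980.

\bibitem{jarner-hansen}
S.~F. Jarner and E.~Hansen.
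Geometric ergodicity of Metropolis algorithms.
\emph{Stochastic Process. Appl.}, 85:341--361, 2000.

\bibitem{kushner-yin}
H.~J. Kushner and G.~G. Yin.
\emph{Stochastic Approximation and Recursive Algorithms and Applications}.
Springer, New York, second edition, 2003.

\bibitem{roberts-rosenthal}
G.~O. Roberts and J.~S. Rosenthal.
Coupling and ergodicity of adaptive Markov chain Monte Carlo algorithms.
\emph{J. Appl. Probab.}, 44(2):458--475, 2007.

\bibitem{rr-examples}
G.~O. Roberts and J.~S. Rosenthal.
Examples of adaptive MCMC.
\emph{J. Comput. Graph. Statist.}, 18(2):349--367, 2009.

\bibitem{saksman-vihola}
E.~Saksman and M.~Vihola.
On the ergodicity of the adaptive Metropolis algorithm on unbounded domains.
\emph{Ann. Appl. Probab.}, 20(6):2178--2203, 2010.

\bibitem{vihola}
M.~Vihola.
Can the adaptive Metropolis algorithm collapse without the covariance lower
bound? \emph{Electron. J. Probab.}, 16:45--75, 2011. arXiv:0911.0522.

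\end{thebibliography}

\appendix

\section{Proofs of Theorems \ref{thm:laplace} and \ref{thm:slln}}
\label{sec:slln}

As in \cite{vihola}, the strong laws follow from the lower bounds by the
method of \cite{andrieu-moulines,saksman-vihola}, and no novelty is claimed
for this step. We give the details because the strong law in
\cite{saksman-vihola} is formulated for decreasing weights.

In both theorems $\pi$ is continuous and positive, and decays at least
exponentially. Also $q_s>0$, so $\pi$ is the unique invariant distribution of
$P_s$. Put $V:=(\sup\pi/\pi)^{1/2}$ and $\|g\|_{V^\alpha}:=\sup|g|/V^\alpha$.
For $t\in(0,1)$,
\begin{equation}
  \frac{P_s\pi^{-t}(x)}{\pi^{-t}(x)}-1
  =\int\psi_t\Big(\frac{\pi(y)}{\pi(x)}\Big)q_s(y-x)\,\ud y,
  \label{eq:psi}
\end{equation}
where $\psi_t(z):=\min\{1,z\}(z^{-t}-1)$. Note that $\psi_t\le t$, because
$z^{1-t}\le(1-t)z+t$.

We use the following special case of \cite[Proposition 4]{saksman-vihola},
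which concerns only the non-adaptive kernels.

\begin{theorem}[Saksman and Vihola]
\label{thm:poisson}
Let $\K_1\subset\K_2\subset\cdots$ be sets of parameters, and let each $P_s$
have $\pi$ as its unique invariant distribution. Let $c>1$ and $\epsilon>0$,
and let $\mu$ be a probability measure concentrated on a set $C$ with
$\sup_CV\le c$. Suppose that for all $s,s'\in\K_n$, $\alpha\in(0,1]$ and $g$,
\begin{gather*}
  P_sV\le\Big(1-\frac1{cn^\epsilon}\Big)V+c\ind C,\qquad
  P_s(x,\,\cdot\,)\ge\frac{\mu}{cn^\epsilon}\quad(x\in C),\\
  \|P_sg-P_{s'}g\|_{V^\alpha}\le c\|g\|_{V^\alpha}\|s-s'\|.
\end{gather*}
If $\|f\|_{V^\alpha}<\infty$, then $g_s:=\sum_{j\ge0}(P_s^jf-\int f\pi)$ and
$h_s:=P_sg_s$ satisfy $g_s-h_s=f-\int f\pi$ and, for $s,s'\in\K_n$,
\[
  \|g_s\|_{V^\alpha}+\|h_s\|_{V^\alpha}\le c'n^{k\epsilon},\qquad
  \|h_s-h_{s'}\|_{V^\alpha}\le c'n^{k\epsilon}\|s-s'\|.
\]
Here $c'$ is independent of $n$, and $k$ is independent of $n$ and
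$\epsilon$.
\end{theorem}

\begin{lemma}
\label{lem:slln}
Let $\pi$ and $q_s$ be as above. Suppose that Assumption \ref{a:sum} holds
and $\liminf_n\lmin(S_n)>0$ almost surely. Suppose also that for every
$\kappa>0$ there are a ball $C$ and a constant $c>1$ such that, for all
$s,s'\succeq\kappa I$ and with $\delta_s:=c^{-1}(1+\|s\|)^{-d/2}$,
\begin{enumerate}[(a)]
\item $P_sV\le(1-\delta_s)V$ outside $C$;
\item $q_s(y-x)\ge\delta_s$ for $x,y\in C$;
\item $\int|q_s-q_{s'}|\le c\|s-s'\|$.
\end{enumerate}
If $\|f\|_{V^\alpha}<\infty$ for some $\alpha\in(0,1)$, then
$n^{-1}\sum_{k=1}^nf(X_k)\to\int f\pi$ almost surely.
\end{lemma}

\begin{proof}
Let $\tau$ be the first $n$ with $\lmin(S_n)<\kappa$. Then
$\P(\tau=\infty)\to1$ as $\kappa\to0$. By (a) and \eqref{eq:psi}, there is a
constant $c_1$ such that
\begin{equation}
  P_sV\le(1-\delta_s)V+c_1\ind C\qquad\text{for }s\succeq\kappa I.
  \label{eq:drift}
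\end{equation}
Thus $\E[V(X_n);\tau\ge n]=O(n)$, and the Borel--Cantelli lemma gives
$V(X_n)=O(n^3)$ almost surely on $\{\tau=\infty\}$. On this event $\|X_n\|$
and $\|M_n\|$ are therefore $O(\log n)$, while $\|S_n\|$ and
$\|S_n-S_{n-1}\|/\eta_n$ are $O(\log^2n)$. Put
\[
  \K_n:=\{s\succeq\kappa I:\|s\|\le A\log^2(n+1)\},
\]
and let $\sigma$ be the first $n$ with $S_n\notin\K_n$ or
$\|S_n-S_{n-1}\|>A\eta_n\log^2(n+1)$. Taking $\kappa$ small and then $A$
large makes $\P(\sigma=\infty)$ as close to one as we wish. It thus suffices
to work on $\{\sigma=\infty\}$.

Below, $O(n^\epsilon)$ denotes a bound valid for every $\epsilon>0$.
Induction in \eqref{eq:drift} gives
\[
  \E[V(X_n);\sigma\ge n]\le V(X_1)+c_1\sup_{s\in\K_n}\delta_s^{-1}
  =O(n^\epsilon).
\]
Theorem \ref{thm:poisson} applies for every $\epsilon>0$. Its drift condition
follows from \eqref{eq:drift}. Its minorisation follows from (b), with $\mu$
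uniform on $C$. Its Lipschitz condition follows from (c), because
$\min\{1,\pi(y)/\pi(x)\}V^{\alpha'}(y)\le V^{\alpha'}(x)$ for all
$\alpha'\in(0,1]$. Now write
\begin{align*}
  f(X_n)-\textstyle\int f\pi
  &=\big[g_{S_{n-1}}(X_n)-h_{S_{n-1}}(X_{n-1})\big]
   +\big[h_{S_{n-1}}(X_{n-1})-h_{S_n}(X_n)\big]\\
  &\quad+\big[h_{S_n}(X_n)-h_{S_{n-1}}(X_n)\big],
\end{align*}
and let $p:=\min\{2,1/\alpha\}>1$. The first bracket, multiplied by
$\ind{\{\sigma\ge n\}}$, is a martingale difference $d_n$ with
$\E|d_n|^p=O(n^\epsilon)$. Since $\sum_nn^{-p}\E|d_n|^p<\infty$, its averages
tend to zero by Chow's strong law \cite[Theorem 2.18]{hall-heyde}. The second
bracket telescopes, and $h_{S_n}(X_n)/n\to0$ because
$\sum_nn^{-p}\E[|h_{S_n}(X_n)|^p;\sigma>n]<\infty$. On $\{\sigma>n\}$, the
third bracket has $L^1$ norm $O(\eta_nn^\epsilon)$. As
$\sum_n\eta_nn^{\epsilon-1}<\infty$ for $\epsilon<1/2$ by the
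Cauchy--Schwarz inequality, its averages tend to zero by Kronecker's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
We check the hypotheses of Lemma \ref{lem:slln}, with $\alpha=2\gamma$. The
lower bound is Theorem \ref{thm:main}(i). After an affine change of
variables, $\pi(x)=e^{-|x|}/2$. Take $C=[-9,9]$. Since
$q_s(z)\ge(\theta\sqrt s)^{-1}\tilde q(18/(\theta\sqrt\kappa))$ for
$|z|\le18$ and $s\ge\kappa$, condition (b) holds. For $\kappa\le s\le s'$,
monotonicity gives $q_{s'}\ge(s/s')^{1/2}q_s$, so
$\int|q_s-q_{s'}|\le2(1-(s/s')^{1/2})$, and (c) follows.

For (a), let $x\ge9$ and, as in \cite{vihola}, pair the increments $\pm z$ in
\eqref{eq:psi} with $t=1/2$. The two values of $\psi_{1/2}$ sum to
$-(1-e^{-z/2})^2$ when $0<z\le x$, and to at most
$e^{-z/2}+e^{-(z-2x)/2}\ind{\{z>2x\}}$ when $z>x$. The first expression has
integral at most $-5$ over $[0,9]$, and the second at most $4$ over
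$[x,\infty)$. By monotonicity of $q_s$, we get $P_sV(x)/V(x)\le1-q_s(9)$.
The case $x\le-9$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slln}]
We again check the hypotheses of Lemma \ref{lem:slln}. The balls $B_x$ from
the proof of Corollary \ref{cor:contours} have proposal probability at least
some $m\in(0,1)$, whatever $s$ is. By \eqref{eq:uphill} and the tail
condition, $\inf_{y\in B_x}\pi(y)/\pi(x)\to\infty$. So for each fixed $t$ and
large $\|x\|$, the ball $B_x$ contributes at most $-m/2$ to \eqref{eq:psi}.
The idea of drawing a uniform drift from the fixed component appears in
\cite{brr}.

\emph{The lower bound.} Under Assumption \ref{a:ratio}, this is Corollary
\ref{cor:contours}. For general weights, take $t=m/4$ in \eqref{eq:psi}.
Since $\psi_t\le t$, we get $P_s\pi^{-t}\le(1-t)\pi^{-t}+c_2$ for all $s$,
with a constant $c_2$. Hence $\sup_n\E\pi^{-t}(X_n)<\infty$ and
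$\sup_n\E\|X_n\|^4<\infty$. As $M_n$ is a convex combination of
$M_1,X_2,\ldots,X_n$, the matrices $H_k:=D_kD_k^T$ are bounded in $L^2$. They
satisfy $\E[H_k\mid\F_{k-1}]\succeq\delta\Sigma$ by Assumption
\ref{a:mobility}. Then \eqref{eq:solve}, \eqref{eq:average}, (M) and
Kronecker's lemma give $\liminf_n\lmin(S_n)\ge\delta\lmin(\Sigma)$.

\emph{Condition} (a). We adapt the shell argument of \cite{jarner-hansen}.
Let $\zeta:=(m/8)^2$ and $A_x:=\{y:\zeta\pi(x)\le\pi(y)\le\pi(x)\}$. As
$\|x\|\to\infty$, the set $A_x$ leaves every compact set. By the tail
condition, it meets each ray from the origin in an interval whose length
tends to zero, uniformly over the rays. A distant ball $B(z,L)$ subtends a
solid angle $O(\|z\|^{1-d})$, so polar coordinates show that the volume of
$A_x\cap B(z,L)$ tends to zero uniformly in $z$, for each fixed $L$. Hence
$\sup_z\int_{A_x}\phi(y-z)\,\ud y\to0$ for every probability density $\phi$.
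Apply this to $\qfix$ and to $\tilde q_{\kappa I}$. For $s\succeq\kappa I$,
the Gaussian density $\tilde q_s$ is a mixture of translates of
$\tilde q_{\kappa I}$, so $\int_{A_x}q_s(y-x)\,\ud y\to0$ uniformly in such
$s$. Off $A_x$, the factor $\psi_{1/2}$ in \eqref{eq:psi} is at most
$\sqrt\zeta=m/8$. Thus
\[
  P_sV(x)/V(x)\le1+m/8+o(1)-m/2\le1-m/4
\]
outside a ball $C$ depending only on $\kappa$.

\emph{Conditions} (b) \emph{and} (c). The first is read off from the Gaussian
density. For the second, let $s_t:=s+t(s'-s)$ and
$E_t:=s_t^{-1/2}(s'-s)s_t^{-1/2}$ for $t\in[0,1]$. Then
\[
  \int|\partial_t\tilde q_{s_t}|
  =\tfrac12\E\big|W^TE_tW-\operatorname{tr}E_t\big|
  \le d\|E_t\|\le d\|s-s'\|/\kappa,
\]
and integrating over $t$ gives (c).
\end{proof}

\end{document}
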